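\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}

\title[Sharp decay rates for two-cluster channels]{Sharp Decay Rates in Propagation Estimates for Two-cluster Channels of N-body Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove minimal velocity, maximal velocity and microlocal estimates for two-cluster channels of $N$-body Schr\"odinger operators with potentials decaying like $|x|^{-\rho}$, $\rho>0$. For initial states with weight $\jp{x}^{-s'}$ and a discrete cluster eigenvalue, the decay is $t^{-\min\{s',1+\rho\}}$. We identify the leading term and prove that this rate is attained in the minimal velocity estimate. We also treat eigenvalues which are not isolated. The index $1+\rho$ is then replaced by $1/2+\rho$ for embedded non-threshold eigenvalues, and by $\rho$ for threshold eigenvalues with a decaying eigenfunction. The estimates follow from a localization of the channel in the region $|x_a-2tp_a|\le t^\sigma$ for any $\sigma>\max\{0,1-\rho\}$.
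\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be an $N$-body Schr\"odinger operator whose potentials decay with index $\rho>0$, and let $\pi_\alpha$ be the projection onto a bound state of two clusters with internal energy $\lambda_\alpha$. This paper is about the indices $s$ for which
\begin{equation}\label{intro}
B(t)\pi_\alpha e^{-itH}f(H)\jp{x}^{-s'}=O(t^{-s}),\qquad t\to\infty .
\end{equation}
Here $f$ is an energy cutoff, and $B(t)$ localizes the relative motion of the clusters to a classically forbidden region.

At total energy $E$ the two clusters should separate with speed $2(E-\lambda_\alpha)^{1/2}$. The minimal velocity estimates for the whole evolution, due to Sigal and Soffer and to Skibsted \cite{Sk} (see also G\'erard \cite{Ge} and Hunziker--Sigal--Soffer \cite{HSS}), hold for all $s<s'$. However, they only give the speed of the slowest open channel. An estimate with the speed of the channel $\alpha$ has to control the coupling of $\alpha$ to the other channels.

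Ashida \cite[Theorem 2.2]{As} proved such an estimate for a discrete eigenvalue $\lambda_\alpha$ and $s<\min\{s',\rho\}$, and suggested that the restriction $s<\rho$ is necessary in general. For the projection $\pi$ onto the whole eigenspace, the same paper gives the range $s<\min\{s',1+\rho\}$ \cite[Remark 2.8]{As}. Since $\pi_\alpha=\pi_\alpha\pi$ and $\pi_\alpha$ commutes with $B(t)$, that range also holds for $\pi_\alpha$. It is the best earlier result known to us, and we go beyond it in three ways.

First, we treat eigenvalues which are not isolated. We prove \eqref{intro} with $s=\min\{s',1/2+\rho\}$ for every embedded non-threshold eigenvalue, and with $s=\min\{s',\rho\}$ for threshold eigenvalues under a decay condition on the eigenfunction. Embedded eigenvalues are common: a channel of two hydrogen atoms has a discrete eigenvalue only if one of the atoms is in its ground state.

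Second, we determine the exact rate for discrete eigenvalues. We prove \eqref{intro} with the endpoint $s=\min\{s',1+\rho\}$, and we compute the term of order $t^{-1-\rho}$. If $\alpha$ is coupled to a slower channel by a dipole moment, we obtain a matching lower bound. This occurs for every $\rho>0$ and in the Coulomb three-body problem.

Third, we replace the regions of width $\epsilon t$ around the free trajectories by regions of width $t^\sigma$, where $\sigma>\max\{0,1-\rho\}$ is arbitrary.

Our proof splits $\pi_\alpha e^{-itH}f(H)$ by a cutoff in the intercluster momentum $p_a$. The part away from the shell $p_a^2=E-\lambda_\alpha$ has size $t^{-1-\rho}$ by an elliptic estimate. The part on the shell is transported by Duhamel's formula. For a discrete eigenvalue the momentum cutoff is already invariant to all orders, so the almost invariant projection of \cite{As} is not needed. For an embedded eigenvalue we gain half a power of $t$ from the Kato smoothness of the continuous spectrum of the cluster Hamiltonian.

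Several ingredients come from earlier work. The use of the intercluster momentum to distinguish channels appears in Vasy \cite{Va}. Stationary results related to the discrete case are in Skibsted \cite{Sk2}, Bommier \cite{Bo}, G\'erard--Isozaki--Skibsted \cite{GIS} and Wang \cite{Wa}; for their relation to \eqref{intro} see \cite[Section 1 and Remark 2.12]{As}. Estimates for observables like $x-2tp$ are familiar in the two-body problem \cite{HeSk,DG}. The removal of an embedded eigenvalue by adding its eigenprojection is taken from Agmon--Herbst--Skibsted \cite{AHS}. Our leading term is the first correction of adiabatic perturbation theory (cf. \cite{MS,As}).

Section \ref{s2} contains the notation and the results. The phase space estimate is proved in Section \ref{s3}, and the velocity estimates are derived from it in Section \ref{s4}. Section \ref{s5} deals with the leading term and the lower bound, and Section \ref{s6} with what remains open. Standard facts on weights and conjugate operators are given in the Appendix.

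\section{Some preliminaries and main results}\label{s2}
We consider $N\ge3$ particles in $\mathbb R^\nu$ with masses $m_i$. Let $X=\{x\in\mathbb R^{N\nu}\mid\sum m_ix_i=0\}$, with the metric $\sum2m_i|x_i|^2$, and let
$$H=-\Delta+\sum_{i<j}V_{ij}(x_i-x_j)\quad\text{on }\mathcal H=L^2(X).$$
Throughout the paper we make the same assumption as \cite{As}.

\begin{as}\label{pot}
Each $V_{ij}$ is real, is compact relative to the Laplacian on $\mathbb R^\nu$, and is smooth outside a ball. There is $\rho>0$ such that $\partial^\gamma V_{ij}(y)=O(|y|^{-\rho-|\gamma|})$ as $|y|\to\infty$ for all $\gamma$.
\end{as}

For a partition $a$ of $\{1,\dots,N\}$ into $\#a$ clusters, $X_a$ is the subspace of $X$ on which particles of the same cluster coincide, and $X^a=X_a^\perp$. We write $x=(x_a,x^a)$ and $p_a=-i\nabla_{x_a}$. We write $b\le a$ if $b$ is a refinement of $a$. Then
$$H=p_a^2+H^a+I_a,$$
where $H^a$ is the cluster Hamiltonian on $L^2(X^a)$ and $I_a$ is the sum of the potentials between different clusters. The sets of thresholds of $H$ and $H^a$ are
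$$\mathcal T=\bigcup_{\#b\ge2}\sigma_{\rm pp}(H^b),\qquad\mathcal T^a=\bigcup_{b<a}\sigma_{\rm pp}(H^b).$$

We fix $a$ with $\#a=2$. A channel $\alpha$ is given by a normalized eigenfunction $\psi_\alpha$ of $H^a$, with eigenvalue $\lambda_\alpha$. The projection onto $L^2(X_a)\otimes\psi_\alpha$ is denoted by $\pi_\alpha$. We distinguish three types of channels and attach an index $\rho_\alpha$ to each.
\begin{itemize}
\item[(D)] $\lambda_\alpha$ is a discrete eigenvalue of $H^a$. We set $\rho_\alpha=1+\rho$.
\item[(E)] $\lambda_\alpha\in\sigma_{\rm ess}(H^a)\setminus\mathcal T^a$. We set $\rho_\alpha=1/2+\rho$.
\item[(T)] $\lambda_\alpha\in\mathcal T^a$ and $\jp{x^a}^{1+\rho}\psi_\alpha\in L^2(X^a)$. We set $\rho_\alpha=\rho$.
\end{itemize}
For the types (D) and (E), $\pi$ is the eigenprojection of $H^a$ for $\lambda_\alpha$, and $\bar\pi=1-\pi$. In these cases the eigenspace has finite dimension and its elements decay exponentially \cite{FH,AIIS}.

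In all the theorems $f\in C_0^\infty(\mathbb R)$ satisfies
\begin{equation}\label{supp}
\supp f\subset[E_-,E_+]\setminus(\mathcal T\cup\sigma_{\rm pp}(H)),\qquad E_->\lambda_\alpha .
\end{equation}
Eigenvalues of $H$ are excluded because bound states do not propagate. We set
$$v_\pm=2(E_\pm-\lambda_\alpha)^{1/2},\qquad U(t)=e^{-itH}f(H)\jp{x}^{-s'},\quad s'\ge0 .$$
The symbol $F(\cdots)$ denotes a characteristic function or a spectral projection. Bounds on operators are in the norm of $\mathcal L(\mathcal H)$.

\begin{thm}[minimal velocity estimate]\label{min}
Let $\alpha$ be of type {\rm(D)}, {\rm(E)} or {\rm(T)}, and let $s=\min\{s',\rho_\alpha\}$. Then for any $v<v_-$,
$$F(|x_a|\le vt)\,\pi_\alpha e^{-itH}f(H)\jp{x}^{-s'}=O(t^{-s})\qquad\text{as }t\to\infty .$$
\end{thm}

\begin{rem}
If $f$ is supported near $E$, then $v_-$ can be taken arbitrarily close to $2(E-\lambda_\alpha)^{1/2}$. So the cutoff used in \cite[Theorem 2.2]{As} is covered. For two identical hydrogen atoms with principal quantum numbers $n_1=n_2=2$, the channel is of type (E) and $\rho_\alpha=3/2$.
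\end{rem}

Let $q(x_a,\xi_a)$ be a symbol with $|\partial_{x_a}^\gamma\partial_{\xi_a}^{\gamma'}q|\le C_{\gamma\gamma'}\jp{x_a}^{-|\gamma|}$, supported in $\{x_a\cdot\xi_a\le(1-\epsilon)|x_a||\xi_a|\}$ for some $\epsilon>0$. We denote by $Q_t$ any one of the operators
\begin{equation}\label{Q}
F(|x_a|\le(v_--\epsilon)t),\qquad F(|x_a|\ge(v_++\epsilon)t),\qquad q(x_a,p_a),
\end{equation}
where the last one is the standard (left) quantization of $q$.

\begin{thm}[maximal velocity and microlocal estimates]\label{max}
Let $\alpha$ and $s$ be as in Theorem \ref{min}. Then $\jp{x_a}^lQ_t\pi_\alpha U(t)=O(t^{l-s})$ for $0\le l\le s$.
\end{thm}

Both theorems are consequences of the following finer estimate.

\begin{thm}[phase space estimate]\label{phase}
Let $\max\{0,1-\rho\}<\sigma<1$. There is $C>0$ such that for $t\ge1$ and $t^\sigma\le R\le t$,
$$\|F(|x_a-2tp_a|\ge R)\,\pi_\alpha U(t)\|\le
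\begin{cases}
C(R^{-s'}+t^{-1-\rho})&\text{for type {\rm(D)}},\\
C(R^{-s'}+R^{-\rho_\alpha})&\text{for types {\rm(E)} and {\rm(T)}}.
\end{cases}$$
\end{thm}

For type (D) let $\bar R=(H^a-\lambda_\alpha)^{-1}\bar\pi$ be the reduced resolvent. For large $|x_a|$ we define the dipole term of the interaction by
$$D(x_a,x^a)=x^a\cdot(\nabla_{x^a}I_a)(x_a,0),$$
and we extend its coefficient smoothly to all $x_a$.

\begin{thm}[leading term]\label{lead}
Let $\alpha$ be of type {\rm(D)}. Then
$$Q_t\pi_\alpha U(t)=Q_t\pi_\alpha D\bar R\,U(t)+O(t^{-\min\{s',2+\rho\}}).$$
\end{thm}

\begin{thm}[optimality]\label{opt}
Let $\alpha$ be of type {\rm(D)}. Let $\beta$ be a channel of type {\rm(D)} or {\rm(E)} for the same $a$, with $\lambda_\beta>\lambda_\alpha$. Suppose that for some $c>0$
\begin{equation}\label{dip}
|(\psi_\alpha,D(x_a,\cdot)\psi_\beta)_{L^2(X^a)}|\ge c|x_a|^{-1-\rho}
\end{equation}
for all large $x_a$ in a nonempty open cone. Suppose that $f(E)\neq0$ for some $E>\lambda_\beta$ and that $2(E-\lambda_\beta)^{1/2}<v<v_-$. Then there is $\phi\in\mathcal S(X)$ with
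\begin{equation}\label{low}
\liminf_{t\to\infty}t^{1+\rho}\|F(|x_a|\le vt)\pi_\alpha e^{-itH}f(H)\phi\|>0 .
\end{equation}
Moreover, for every $s'\ge0$ there is $C>0$ such that for large $t$
$$C^{-1}t^{-\min\{s',1+\rho\}}\le\|F(|x_a|\le vt)\pi_\alpha U(t)\|\le Ct^{-\min\{s',1+\rho\}}.$$
\end{thm}

\begin{rem}
The hypotheses can be met for every $\rho>0$ and every $\nu$. The conditions on $f$ and $v$ only require that $\supp f$ be close to $E$. For \eqref{dip}, let $N=3$ and $a=(12)(3)$. Put $Z=x_1-x_2$, and let $Y$ be the center of mass of $(12)$ minus $x_3$. Take $V_{13}=\jp{\cdot}^{-\rho}$ and $V_{23}=0$. Then
$$D=-\frac{\rho m_2}{m_1+m_2}\jp{Y}^{-2-\rho}\,Z\cdot Y .$$
Let $V_{12}\in C_0^\infty$ be a radial well deep enough to have a bound state $\psi_\beta=Z_1u(|Z|)$ with $u>0$, and let $\psi_\alpha>0$ be the ground state. Then $(\psi_\alpha,Z\psi_\beta)\ne0$, so \eqref{dip} holds.

For Coulomb potentials in $\mathbb R^3$ with charges $e_1e_2<0$ and $e_3\ne0$, $D$ is a nonzero multiple of $|Y|^{-3}Z\cdot Y$. The $1s$ and $2p$ states satisfy \eqref{dip}. Hence for large $s'$ the exact rate for the $1s$ channel above the $2p$ threshold is $t^{-2}$.
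\end{rem}

\section{Proof of Theorem \ref{phase}}\label{s3}
From now on we write $y=x_a$, $z=x^a$, $p=p_a$, $\lambda=\lambda_\alpha$ and $\ad_B(T)=[T,B]$. We fix $\theta\in C^\infty(\mathbb R;[0,1])$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$.

A \emph{weight} is a function $m=\jp{x}^j\jp{y}^k\jp{z}^l$ with $j,k,l\in\mathbb R$. We write $T=\cO(m)$ if $m'm^{-1}Tm'^{-1}$ is bounded for every weight $m'$. An exponent $-\infty$ means every negative exponent. Clearly $\cO(m_1)\cO(m_2)\subset\cO(m_1m_2)$. We use the inequality $\jp{x}\le\jp{y}\jp{z}$ without comment. For the types (D) and (E) we have $\pi=\cO(\jp{z}^{-\infty})$.

Since $\#a=2$, there is $c_0>0$ such that $|x_i-x_j|\ge c_0|x|$ whenever $|z|\le2c_0|y|$ and $i,j$ belong to different clusters. For large $R_0$ we set
$$W(x)=\theta\Big(\frac{|z|}{c_0|y|}\Big)\Big(1-\theta\Big(\frac{|y|}{R_0}\Big)\Big)I_a(x),\qquad w(y)=W(y,0).$$
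Then $W$ is supported in $|x|\ge R_0$, and $|\partial^\gamma W|\le C_\gamma\jp{x}^{-\rho-|\gamma|}$ uniformly in $R_0$. We have $W=I_a$ on $\Gamma=\{|z|\le c_0|y|,\ |y|\ge2R_0\}$, and $\jp{x}\le C\jp{z}$ outside $\Gamma$. By Taylor's formula in $z$,
\begin{equation}\label{taylor}
|\partial_y^\gamma(W-w)|\le C_\gamma|z|\jp{y}^{-1-\rho-|\gamma|},\qquad|W-w|\le Cm_\rho,
\end{equation}
where $m_\rho=\jp{z}^{1+\rho}\jp{x}^{-1-\rho}$. We compare $H$ with the operators
$$H_a=p^2+H^a,\qquad\tilde H=H_a+W,\qquad H_0=h+H^a,\quad\text{where }h=p^2+w .$$
By Lemma \ref{A2}, for $g\in C_0^\infty(\mathbb R)$ and all $n\ge0$,
\begin{equation}\label{diff}
\begin{gathered}
(I_a-W)g(H),\ \ g(H)-g(\tilde H)=\cO(\jp{z}^n\jp{x}^{-n}),\\
(I_a-w)g(H),\ \ g(H)-g(H_0)=\cO(m_\rho),\qquad g(\tilde H)-g(H_a)=\cO(\jp{x}^{-\rho}).
\end{gathered}
\end{equation}

The letter $\zeta$, with or without subscripts, denotes a smooth function with compactly supported derivative, and also the operator $\zeta(p^2)$. The pseudodifferential calculus in $y$, with $z$ as a parameter, gives $\zeta=\cO(1)$ and
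\begin{equation}\label{pdo}
\ad_\zeta^j(W)=\cO(\jp{x}^{-\rho-j}),\qquad[\zeta,W](1-\zeta_0)=\cO(\jp{x}^{-\infty}),
\end{equation}
if $\zeta_0=1$ near $\supp\zeta'$.

By a partition of unity we may assume that $\supp f\subset[E-\delta,E+\delta]$, where $E$ belongs to the set in \eqref{supp} and $\delta>0$ is as small as we wish. Let $f_1\in C_0^\infty((E-2\delta,E+2\delta))$ be equal to $1$ near $\supp f$. We fix $\phi\in\mathcal H$ with $\|\phi\|\le1$ and set $\psi(t)=U(t)\phi$. No constant will depend on $\phi$.

We need the following maximal velocity estimate for the whole evolution, which is also recalled in \cite[Lemma 4.1]{As}.

\begin{lem}[Skibsted \cite{Sk}]\label{sk}
There is $v_0>0$ such that for $0\le l\le s'$ and $t\ge1$,
$$\|\jp{x}^lF(|x|\ge v_0t)U(t)\|\le Ct^{l-s'}.$$
\end{lem}

The next lemma removes the part of the initial state which has not escaped by time $r_0$. It is the reason why no loss in $s'$ occurs.

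\begin{lem}\label{split}
For each $r_0\ge1$ there is a solution $\varphi(r)=e^{-irH}\varphi(0)=f_1(H)\varphi(r)$ such that
\begin{equation}\label{esc}
\|\psi(r)-\varphi(r)\|\le Cr_0^{-s'},\qquad\|\jp{x}^{-n}\varphi(r)\|\le C_nr^{-n}\qquad(r\ge r_0,\ n\ge0),
\end{equation}
with constants independent of $r_0$. In particular, for $t\ge1$,
\begin{equation}\label{ld}
\|\jp{x}^{-n}\psi(t)\|\le C_nt^{-\min\{n,s'\}}.
\end{equation}
\end{lem}
\begin{proof}
Let $A$ be the conjugate operator of Lemma \ref{A3} for $H$ at $E$. Since $E\notin\sigma_{\rm pp}(H)$, the Mourre estimate holds near $E$ without a compact error. By \cite[Theorem 1.1]{HSS} there is therefore $\vartheta>0$ such that, for all $n$ and uniformly in $b\in\mathbb R$,
$$\|F(A<b+\vartheta r)e^{-irH}f(H)F(A\ge b)\|\le C_nr^{-n}.$$
We take $b=-\vartheta r_0/2$ and $\varphi(0)=f(H)F(A\ge b)f_1(H)\jp{x}^{-s'}\phi$. The first bound in \eqref{esc} holds because $\jp{A}^{s'}f_1(H)\jp{x}^{-s'}$ is bounded. For $r\ge r_0$ we have $b+\vartheta r\ge\vartheta r/2$, so $F(A<\vartheta r/2)\varphi(r)=O(r^{-\infty})$. The second bound now follows from $\|\jp{x}^{-n}f_1(H)F(A\ge\vartheta r/2)\|\le Cr^{-n}$. Taking $r_0=r=t$ gives \eqref{ld}.
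\end{proof}

We turn to the elliptic estimates.

\begin{lem}\label{gap}
Let $g\in C_0^\infty(\mathbb R)$ and $\Sigma=\{e-k\mid e\in\supp g,\ k\in\supp\zeta,\ k\ge0\}$.
\begin{itemize}
\item[(1)] If $\Sigma\cap\sigma(H^a)=\emptyset$, then $\zeta g(\tilde H)=\cO(\jp{x}^{-\infty})$.
\item[(2)] If $\alpha$ is of type {\rm(D)} and $\Sigma\cap\sigma(H^a)\subset\{\lambda\}$, then $\zeta g(\tilde H)=\cO(\jp{z}^{-\infty})$.
\item[(3)] Let $h'=p^2+w'(y)$, where $w'$ is a Hermitian matrix with $\partial^\gamma w'=O(\jp{y}^{-\rho-|\gamma|})$ for all $\gamma$. If $\supp\zeta\cap\supp g=\emptyset$, then $\zeta g(h')=\cO(\jp{y}^{-\infty})$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $g_1=1$ near $\supp g$ and $\zeta_1=1$ near $\supp\zeta$, with supports so little larger that the pair $\zeta_1,g_1$ still satisfies the hypothesis. Choose $\zeta_2$ with $\zeta\zeta_2=0$ and $\zeta_2(1-\zeta_1)=1-\zeta_1$. For $G=(\tilde H-\mu)^{-1}$ and every $n$,
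$$\zeta G(1-\zeta_1)=\zeta\ad_{\zeta_2}^n(G)(1-\zeta_1).$$
Since $\zeta_2$ commutes with $H_a$, the operator $\ad^n_{\zeta_2}(G)$ is a linear combination of products $G\ad^{n_1}_{\zeta_2}(W)G\cdots\ad^{n_k}_{\zeta_2}(W)G$ with $\sum n_i=n$. By \eqref{pdo} and Lemma \ref{A2} we get $\zeta g_1(\tilde H)(1-\zeta_1)=\cO(\jp{x}^{-\infty})$. Writing $g=g_1g$ and using \eqref{diff}, we obtain
\begin{equation}\label{iter}
\zeta g(\tilde H)=\zeta g_1(H_a)\zeta_1g(\tilde H)+\cO(\jp{x}^{-\rho})\,\zeta_1g(\tilde H)+\cO(\jp{x}^{-\infty}).
\end{equation}
In case (1), $\zeta g_1(H_a)=0$. In case (2), $\zeta g_1(H_a)=\pi\zeta g_1(p^2+\lambda)=\cO(\jp{z}^{-\infty})$. By induction on $n$, \eqref{iter} shows that $\zeta g(\tilde H)$ is $\cO(\jp{x}^{-n\rho})$ in case (1) and $\cO(\jp{z}^{-n\rho})$ in case (2), for every $\zeta$ satisfying the hypothesis. The proof of (3) is that of (1) with $X^a=\{0\}$.
\end{proof}

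\begin{lem}\label{off}
Suppose that $\zeta_*$ vanishes near $\supp f_1-\lambda$. Then $\zeta_*\pi_\alpha f_1(H)\jp{x}^{1+\rho}$ is bounded. For the types {\rm(D)} and {\rm(E)} we also have $\zeta_*\pi f_1(H)=\cO(\jp{x}^{-1-\rho})$.
\end{lem}
\begin{proof}
We have
$$\zeta_*\pi_\alpha f_1(H)=\pi_\alpha\big\{\zeta_*f_1(h+\lambda)+\zeta_*(f_1(H)-f_1(H_0))\big\},$$
and the same identity with $\pi$ in place of $\pi_\alpha$. The operator in braces is $\cO(m_\rho)$ by Lemma \ref{gap} (3) and \eqref{diff}. It remains to use that $\pi_\alpha\jp{z}^{1+\rho}$ is bounded and that $\pi=\cO(\jp{z}^{-\infty})$.
\end{proof}

The following lemma transports the localization in $y-2rp$.

\begin{lem}\label{tr}
Let $\cW(y)$ be a smooth family of bounded selfadjoint operators on $L^2(X^a)$ with $\|\partial^\gamma\cW(y)\|\le C_\gamma\jp{y}^{-\rho-|\gamma|}$. Let $\sigma$ be as in Theorem \ref{phase}. Then there is $\varepsilon\in(0,1)$ with the following property. If $1\le r_0\le t$, $R\ge t^\sigma$ and $i\partial_ru=(H_a+\cW)u+\Phi$ on $[r_0,t]$, then for every $n$
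\begin{align*}
\|F(|y-2tp|\ge R)u(t)\|\le{}&\|F(|y-2r_0p|\ge R/2)u(r_0)\|+C_nt^{-n}\|u(r_0)\|\\
&+\int_{r_0}^t\big(\|\Phi(r)\|+C\|F(|y|\le2r^{1-\varepsilon})u(r)\|\big)\,dr .
\end{align*}
\end{lem}
\begin{proof}
Take $\sigma_0$ with $\max\{0,1-\rho\}<\sigma_0<\sigma$, and take $0<\varepsilon<\sigma_0$ with $1-\rho+\varepsilon(1+\rho)<\sigma_0$. Set
$$\cW_r=(1-\theta(|y|/r^{1-\varepsilon}))\cW,\qquad Z(r)=e^{irH_a}\cW_re^{-irH_a}.$$
Let $P(r,r')$ be the unitary propagator of the bounded selfadjoint family $Z(r)$. Since $e^{-irH_a}ye^{irH_a}=y-2rp$, we have
$$\|\ad_y^\gamma Z(r)\|=(2r)^{|\gamma|}\|\partial^\gamma\cW_r\|\le C_\gamma r^{\varepsilon|\gamma|-(1-\varepsilon)\rho}.$$
By the choice of $\varepsilon$, $\int_1^t\|\ad_y^\gamma Z(r)\|dr\le C_\gamma t^{\sigma_0|\gamma|}$ for $\gamma\ne0$. We use this in the formula
$$\ad_y^\gamma P(t,r_0)=-i\sum_{0\ne\gamma'\le\gamma}\binom{\gamma}{\gamma'}\int_{r_0}^tP(t,r)\,\ad_y^{\gamma'}Z(r)\,\ad_y^{\gamma-\gamma'}P(r,r_0)\,dr .$$
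Induction on $|\gamma|$ gives $\|\ad_y^\gamma P(t,r_0)\|\le C_\gamma t^{\sigma_0|\gamma|}$. As $R\ge t^\sigma$, Lemma \ref{A1} yields
$$\|F(|y|\ge R)P(t,r_0)F(|y|\le R/2)\|\le C_nt^{-n}.$$
The function $\tilde u(r)=e^{irH_a}u(r)$ satisfies
$$i\partial_r\tilde u=Z\tilde u+e^{irH_a}(\Phi+(\cW-\cW_r)u),$$
and $\|F(|y|\ge R)\tilde u(r)\|=\|F(|y-2rp|\ge R)u(r)\|$. Duhamel's formula for $\tilde u$ completes the proof.
\end{proof}

In the rest of the paper $\zeta$ is a fixed cutoff to the energy shell:
$$\zeta(k)=1\ \text{ if }|k-(E-\lambda)|\le3\delta,\qquad\zeta(k)=0\ \text{ if }|k-(E-\lambda)|\ge4\delta .$$
We also fix $\zeta_0$, equal to $1$ near $\supp\zeta'$ and supported in $\{5\delta/2\le|k-(E-\lambda)|\le5\delta\}$. For type (D) we assume that $7\delta<\operatorname{dist}(\lambda,\sigma(H^a)\setminus\{\lambda\})$.

For type (E) we need a smoothing estimate for the continuous spectrum of $H^a$. Let $A^a$ be the conjugate operator of Lemma \ref{A3} for $H^a$ at $\lambda$. Set
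$$\kappa(x)=\theta\Big(\frac{2|z|}{c_0|y|}\Big)\Big(1-\theta\Big(\frac{|y|}{2R_0}\Big)\Big),\qquad J=\kappa\jp{y}^{-1-\rho},\qquad S=\bar\pi\zeta J .$$
Then $\supp J\subset\Gamma$ and $|\partial^\gamma J|\le C_\gamma\jp{x}^{-1-\rho-|\gamma|}$. Moreover $1-\kappa=\cO(\jp{z}^n\jp{x}^{-n})$ for all $n\ge0$.

\begin{lem}\label{kato}
Let $\alpha$ be of type {\rm(E)}, and let $\varphi$ be as in Lemma \ref{split}. If $\delta$ is small enough and $R_0$ is large enough, then
$$\int_{r_0}^\infty\|\jp{A^a}^{-1}S\varphi(r)\|\,dr\le Cr_0^{-1/2-\rho}.$$
\end{lem}
\begin{proof}
The operators $\pi$, $[\pi,A^a]$ and $[[\pi,A^a],A^a]$ have finite rank on $L^2(X^a)$. Hence $H^a+\pi$ satisfies the Mourre estimate at $\lambda$ with a compact error. Since $\lambda$ is not an eigenvalue of $H^a+\pi$, the error can be dropped on a small interval. Thus $K_0=H^a+\pi+E-\lambda$, regarded as an operator on $\mathcal H$, satisfies
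$$g_0(K_0)\,i[K_0,A^a]\,g_0(K_0)\ge c\,g_0(K_0)^2 .$$
Here $c>0$, and $g_0\in C_0^\infty(\mathbb R;[0,1])$ equals $1$ on an open interval $\Lambda\ni E$. Both are independent of $\delta$ and $R_0$.

Choose a real smooth function $\eta$ with $\eta(k)=k$ on $\supp\zeta$ and $|\eta-(E-\lambda)|\le5\delta$ everywhere. We define the auxiliary Hamiltonian
$$K=\eta(p^2)+H^a+\pi+W .$$
The operator $\eta(p^2)$ commutes with $A^a$, and
$$\|K-K_0\|+\|[W,A^a]\|\le5\delta+CR_0^{-\rho}.$$
Also $\|(K_0+i)(g_0(K)-g_0(K_0))\|\le C\|K-K_0\|$ by \eqref{HS}. So for small $\delta$ and large $R_0$,
$$F(K\in\Lambda)\,i[K,A^a]\,F(K\in\Lambda)\ge\tfrac c2F(K\in\Lambda).$$
The group $e^{i\tau A^a}$ preserves $\mathcal D(K)$, and the first two commutators of $K$ with $A^a$ are $K$-bounded. By Mourre's theorem \cite{Mo}, $\jp{A^a}^{-1}(K-\mu)^{-1}\jp{A^a}^{-1}$ is uniformly bounded for nonreal $\mu$ with $\operatorname{Re}\mu$ in a compact subset of $\Lambda$. Take $g\in C_0^\infty(\Lambda)$ with $g=1$ on $\supp f_1$. Kato's theory of smooth operators \cite[Section XIII.7]{RS} gives
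\begin{equation}\label{smooth}
\int_{\mathbb R}\|\jp{A^a}^{-1}g(K)e^{-irK}u\|^2dr\le C\|u\|^2,\qquad u\in\mathcal H .
\end{equation}

Next, $(\eta(p^2)+H^a+\pi)\bar\pi\zeta=\bar\pi\zeta H_a$ and $JI_a=JW$. Therefore
$$KS-SH=\bar\pi\zeta[-\Delta,J]+\bar\pi[W,\zeta]J-[W-w,\pi]\zeta J .$$
By \eqref{taylor} and \eqref{pdo}, $(KS-SH)(H+i)^{-1}=\cO(\jp{x}^{-2-\rho})$. By \eqref{HS}, the operator $(Sg(H)-g(K)S)\jp{x}^{2+\rho}$ is then bounded. Since $g(H)\varphi=\varphi$, \eqref{esc} gives for $r\ge r_0$
$$\|S\varphi(r)\|\le Cr^{-1-\rho},\qquad\|(KS-SH)\varphi(r)\|+\|(1-g(K))S\varphi(r)\|\le Cr^{-2-\rho}.$$
For $r_0\le r_1\le r\le2r_1$ we write
$$S\varphi(r)=e^{-i(r-r_1)K}S\varphi(r_1)+i\int_{r_1}^re^{-i(r-r')K}(KS-SH)\varphi(r')\,dr'.$$
From \eqref{smooth} and Minkowski's inequality,
$$\Big(\int_{r_1}^{2r_1}\|\jp{A^a}^{-1}g(K)S\varphi(r)\|^2dr\Big)^{1/2}\le Cr_1^{-1-\rho}.$$
The Schwarz inequality and the bound on $(1-g(K))S\varphi$ now give
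$$\int_{r_1}^{2r_1}\|\jp{A^a}^{-1}S\varphi(r)\|\,dr\le Cr_1^{-1/2-\rho}.$$
We sum over $r_1=2^jr_0$, $j\ge0$.
\end{proof}

We can now estimate the part on the shell. For type (D) the index $\rho$ does not restrict its decay.

\begin{lem}\label{on}
For $t\ge1$ and $t^\sigma\le R\le t$,
$$\|F(|y-2tp|\ge R)\,\zeta\pi_\alpha\psi(t)\|\le
\begin{cases}
CR^{-s'}&\text{for type {\rm(D)}},\\
C(R^{-s'}+R^{-\rho_\alpha})&\text{for types {\rm(E)} and {\rm(T)}}.
\end{cases}$$
\end{lem}
\begin{proof}
Let $v_1=2v_0+2\sup\{|\xi|\mid\xi^2\in\supp\zeta\}+1$ and $r_0=R/(2v_1)$. We may assume that $t$ is large, so that $1\le r_0\le t$. By Lemma \ref{split} it is enough to prove the estimate with $\varphi$ in place of $\psi$. We apply Lemma \ref{tr} to $u=\zeta T\varphi$, where
$$(T,\cW)=(f_1(\tilde H),W),\qquad(\pi,\pi W\pi),\qquad(\pi_\alpha,w)$$
for the types (D), (E) and (T) respectively. For the last two types, $\pi_\alpha u=\zeta\pi_\alpha\varphi$. For type (D), \eqref{diff} gives $\pi(f_1(\tilde H)-f_1(H))=\cO(\jp{x}^{-\infty})$, so $\pi_\alpha u(t)=\zeta\pi_\alpha\varphi(t)+O(t^{-\infty})$. Since $\pi_\alpha$ commutes with $y-2tp$, it suffices to bound the right-hand side in Lemma \ref{tr}.

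\emph{The initial term.} By Lemmas \ref{sk} and \ref{split}, $\|F(|y|\ge v_0r_0)\varphi(r_0)\|\le Cr_0^{-s'}$. By Lemma \ref{A1}, $\|F(|y|\ge2v_0r_0)T\varphi(r_0)\|\le Cr_0^{-s'}$ as well. Integration by parts in the kernel of $e^{ir_0p^2}\zeta$ shows that
$$F(|y|\ge v_1r_0)\,e^{ir_0p^2}\zeta\,F(|y|\le2v_0r_0)=O(r_0^{-\infty}).$$
Since $v_1r_0=R/2$, we conclude that $\|F(|y-2r_0p|\ge R/2)u(r_0)\|\le CR^{-s'}$.

\emph{The region of small $y$.} For the types (D) and (E) we have $\zeta T=\cO(\jp{z}^{-\infty})$; for type (D) this is Lemma \ref{gap} (2). Hence $\|\jp{y}^{-n}u(r)\|\le C_nr^{-n}$ by \eqref{esc}, and $F(|y|\le2r^{1-\varepsilon})u(r)=O(r^{-\infty})$. For type (T), Lemma \ref{A1} gives
$$\|F(|y|\le2r^{1-\varepsilon})u(r)\|\le C\|F(|y|\le4r^{1-\varepsilon})\jp{z}^{-1-\rho}\varphi(r)\|+O(r^{-\infty}).$$
Where $|y|\le4r^{1-\varepsilon}$, we have either $\jp{x}\le C\jp{z}$ or $|x|\le5r^{1-\varepsilon}$. By \eqref{esc} the right-hand side is $O(r^{-1-\rho})$, and its integral is $O(r_0^{-\rho})$.

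\emph{The source for type {\rm(D)}.} Here
$$\Phi=\zeta f_1(\tilde H)(I_a-W)\varphi+[\zeta,W]f_1(\tilde H)\varphi .$$
By Lemma \ref{gap} (2) and \eqref{diff}, $\zeta f_1(\tilde H)(I_a-W)f_1(H)=\cO(\jp{x}^{-\infty})$. The set $\Sigma$ for the pair $\zeta_0,f_1$ lies in $\{\delta/2\le|e-\lambda|\le7\delta\}$, which does not meet $\sigma(H^a)$. So $[\zeta,W]f_1(\tilde H)=\cO(\jp{x}^{-\infty})$ by \eqref{pdo} and Lemma \ref{gap} (1). Thus $\Phi(r)=O(r^{-\infty})$.

\emph{The source for type {\rm(T)}.} Here
$$\Phi=\zeta\pi_\alpha(I_a-w)\varphi+\pi_\alpha[\zeta,w]\varphi .$$
Both $(I_a-w)f_1(H)$ and $[\zeta,w]$ are $\cO(m_\rho)$. Hence $\Phi(r)=O(r^{-1-\rho})$, and its integral is $O(r_0^{-\rho})$.

\emph{The source for type {\rm(E)}.} Since $\pi w\bar\pi=0$,
$$\Phi=\zeta\pi(I_a-W)\varphi+\pi[\zeta,W]\pi\varphi+\zeta\pi(W-w)\bar\pi\varphi .$$
The first term is $O(r^{-\infty})$ by \eqref{diff}. In the second term we insert $\zeta_0$ by \eqref{pdo}. Lemma \ref{off} with $\zeta_*=\zeta_0$ then shows that this term is $O(r^{-2-2\rho})$.

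For the third term set $B_1=\pi(W-w)\jp{y}^{1+\rho}$. By \eqref{taylor}, $B_1=\cO(\jp{z}^{-\infty})$ and $[\zeta,W-w]=\cO(\jp{z}\jp{y}^{-2-\rho})$. Also $\jp{y}^{1+\rho}\zeta\jp{y}^{-1-\rho}=\zeta+\cO(\jp{y}^{-1})$. Using the bound on $1-\kappa$, we find
$$\zeta\pi(W-w)\bar\pi=B_1\bar\pi\zeta\jp{y}^{-1-\rho}+\cO(\jp{x}^{-2-\rho})=B_1S+\cO(\jp{x}^{-2-\rho}).$$
The operator $B_1\jp{A^a}$ is bounded. Indeed, $\jp{y}^{1+\rho}(W-w)$ and its $z$-gradient are bounded by $C\jp{z}$, while the eigenfunctions in the range of $\pi$ and their gradients decay faster than any power in $L^2$. Lemma \ref{kato} therefore gives $\int_{r_0}^t\|\Phi(r)\|dr\le Cr_0^{-1/2-\rho}$.

Since $r_0$ is a constant multiple of $R$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
Lemma \ref{off} with $\zeta_*=1-\zeta$ and \eqref{ld} give
\begin{equation}\label{offt}
\|(1-\zeta)\pi_\alpha\psi(t)\|\le Ct^{-\min\{s',1+\rho\}}.
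\end{equation}
We add this to the estimate of Lemma \ref{on} and use $R\le t$.
\end{proof}

\section{Proof of Theorem \ref{min} and Theorem \ref{max}}\label{s4}
The theorems follow from Lemma \ref{on} and \eqref{offt}, because the cutoffs \eqref{Q} vanish near the free trajectories on the shell.

\begin{proof}[Proof of Theorems \ref{min} and \ref{max}]
We keep the localization in energy from Section \ref{s3}. Let $\zeta_1=1$ on $\supp\zeta$, with support in $\{|k-(E-\lambda)|\le5\delta\}$. If $\delta$ is small, then $\xi^2\in\supp\zeta_1$ implies
$$\xi\neq0,\qquad v_--\epsilon/2\le2|\xi|\le v_++\epsilon/2 .$$
Let $Q_t(y,\xi)$ be the symbol of $Q_t$. On the support of $Q_t(y,\xi)\zeta_1(\xi^2)$ we have $|y-2t\xi|\ge c(|y|+t)$ for some $c\in(0,1)$. This is clear for the first two operators in \eqref{Q}. For the third it follows from $|y-2t\xi|^2\ge\epsilon(|y|^2+4t^2|\xi|^2)$.

The kernel of $Q_t\zeta_1e^{-itp^2}$ in $X_a$ is
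$$(2\pi)^{-\nu}\int e^{i(y-y')\cdot\xi-it\xi^2}Q_t(y,\xi)\zeta_1(\xi^2)\,d\xi .$$
For $|y'|\le ct/2$, integration by parts shows that it is $O((|y|+t)^{-\infty})$. Hence
$$\|Q_t\zeta_1F(|y-2tp|<ct/2)\|=\|Q_t\zeta_1e^{-itp^2}F(|y|<ct/2)\|=O(t^{-\infty}).$$
Lemma \ref{on} with $R=ct/2$ now gives
\begin{equation}\label{onQ}
Q_t\zeta\pi_\alpha U(t)=\begin{cases}O(t^{-s'})&\text{for type (D)},\\O(t^{-s})&\text{for types (E) and (T)}.\end{cases}
\end{equation}
Together with \eqref{offt} this proves $Q_t\pi_\alpha U(t)=O(t^{-s})$. This is Theorem \ref{min} and the case $l=0$ of Theorem \ref{max}.

Now let $0<l\le s$. In the region $|y|\le2v_0t$ the weight $\jp{y}^l$ costs a factor $Ct^l$. For the remaining region, note that $\ad_y^\gamma Q_t$ and $\jp{y}^lQ_t\jp{y}^{-l}$ are bounded uniformly in $t$. Applying Lemma \ref{A1} on dyadic shells, we get
$$\|\jp{y}^lF(|y|\ge2v_0t)Q_t\pi_\alpha U(t)\|\le C\|\jp{y}^lF(|y|\ge v_0t)U(t)\|+O(t^{-\infty}).$$
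The right-hand side is $O(t^{l-s'})$ by Lemma \ref{sk}.
\end{proof}

\section{Proof of Theorem \ref{lead} and Theorem \ref{opt}}\label{s5}
By \eqref{onQ}, for type (D) the term of order $t^{-1-\rho}$ can only come from the part away from the shell. We compute it by correcting $\pi$ to first order, and then test it on a scattering state of the channel $\beta$.

\begin{proof}[Proof of Theorem \ref{lead}]
We localize in energy as in Section \ref{s4}. The formula
$$\bar R=\frac1{2\pi i}\oint(H^a-\mu)^{-1}(\mu-\lambda)^{-1}d\mu,$$
with a small circle around $\lambda$, shows that $\bar R=\cO(1)$. A change of $D$ for bounded $y$ changes $\pi D\bar R$ by $\cO(\jp{x}^{-\infty})$, which is negligible by \eqref{ld}. So we may take $D=z\cdot(\nabla_zW)(y,0)$. Then
$$|W-w-D|\le C|z|^2\jp{y}^{-2-\rho}.$$

Set $B=\pi D\bar R$ and $T=\pi-B$. Then $\partial_y^\gamma B=\cO(\jp{x}^{-1-\rho-|\gamma|}\jp{z}^{-\infty})$, and
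\begin{equation}\label{three}
\pi_\alpha-\pi_\alpha D\bar R=\zeta\pi_\alpha+\pi_\alpha(1-\zeta)T-\pi_\alpha\zeta B .
\end{equation}
The first term on the right contributes $O(t^{-s'})$ by \eqref{onQ}. In view of \eqref{ld}, it remains to show that the operators $(1-\zeta)Tf_1(H)\jp{x}^{2+\rho}$ and $\zeta Bf_1(H)\jp{x}^{2+\rho}$ are bounded.

Let $h_e=p^2+\lambda+\pi W\pi$, acting on the range of $\pi$. This is a Schr\"odinger operator in $y$ with a matrix potential. Since $B(H^a-\lambda)=\pi D\bar\pi$ and $w$ commutes with $B$,
\begin{align*}
TH-h_eT={}&\pi(I_a-W)+\pi(W-w-D)\bar\pi+[p^2,B]\\
&-B(I_a-w)+\pi(W-w)\pi B .
\end{align*}
Each of the five terms, multiplied on the right by $(H+i)^{-1}$, is $\cO(\jp{x}^{-2-\rho})$. By \eqref{HS}, $(Tf_1(H)-f_1(h_e)T)\jp{x}^{2+\rho}$ is bounded. By Lemma \ref{gap} (3), $(1-\zeta)f_1(h_e)T=\cO(\jp{x}^{-\infty})$. This proves the first claim.

For the second claim we use $[\zeta,B]=\cO(\jp{x}^{-2-\rho})$ and \eqref{diff}. They give
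$$\zeta Bf_1(H)=B\zeta\bar\pi f_1(H_0)+\cO(\jp{x}^{-2-\rho}).$$
The operators $h$ and $H^a$ commute and are bounded below, and $|H^a-\lambda|>7\delta$ on the range of $\bar\pi$. So on the range of $\bar\pi f_1(H_0)$ the spectrum of $h$ lies in a compact set at distance at least $5\delta$ from $E-\lambda$. Hence $\bar\pi f_1(H_0)=g(h)\bar\pi f_1(H_0)$ for some $g\in C_0^\infty(\mathbb R)$ with $\supp g\cap\supp\zeta=\emptyset$. By Lemma \ref{gap} (3), $B\zeta g(h)=\cO(\jp{x}^{-\infty})$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Choose $\xi_0$ in the cone of \eqref{dip} with $\xi_0^2=E-\lambda_\beta$. Let $\mathcal U$ be a small open ball around $\xi_0$, whose closure lies in the cone and satisfies $0<2|\xi|<v$ and $f(\xi^2+\lambda_\beta)\ne0$.

The modified wave operators for the two-body operator $h$ exist for every $\rho>0$ (see \cite{Ho} and \cite[Section 4.7]{DG}). Applying the outgoing one to a function whose Fourier transform lies in $C_0^\infty(\mathcal U)$, we obtain a unit vector $u\in L^2(X_a)$ with two properties. Its spectral support with respect to $h$ lies in $\{\xi^2\mid\xi\in\overline{\mathcal U}\}$, and
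\begin{equation}\label{dir}
\|F(y/2t\notin\mathcal U)e^{-ith}u\|\to0\qquad\text{as }t\to\infty .
\end{equation}

We claim that the limit
$$\Psi=\lim_{t\to\infty}e^{itH}\big(e^{-it(h+\lambda_\beta)}u\otimes\psi_\beta\big)$$
exists. By density it is enough to prove this with $u$ replaced by $u'=g(h)u_0$, where $g\in C_0^\infty((0,\infty))$ and $u_0\in\mathcal S(X_a)$. Since $(I_a-w)(H_0+i)^{-1}=\cO(m_\rho)$, the derivative in $t$ has norm at most
$$C\|\jp{y}^{-1-\rho}e^{-ith}(h+\lambda_\beta+i)u'\|.$$
This is $O(t^{-1-\rho})$ by the two-body case of \eqref{ld}, as $h$ has no positive eigenvalues. So the limit exists. By the intertwining property and the choice of $\mathcal U$, $\Psi$ lies in the range of $f(H)$.

The operators
$$M_t=t^{1+\rho}F(y/2t\in\mathcal U)\,\pi_\alpha D\bar R,\qquad t\ge1,$$
are uniformly bounded. Since $\bar R\psi_\beta=(\lambda_\beta-\lambda)^{-1}\psi_\beta$, \eqref{dip} and \eqref{dir} imply
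$$c_1:=\liminf_{t\to\infty}\|M_te^{-itH}\Psi\|>0 .$$
Choose $\phi\in\mathcal S(X)$ with $\|f(H)\phi-\Psi\|\sup_t\|M_t\|\le c_1/2$. We apply Theorem \ref{lead} with $s'=2+\rho$ and $Q_t=F(|y|\le vt)$, and multiply by $F(y/2t\in\mathcal U)$. This gives
$$t^{1+\rho}\|F(|y|\le vt)\pi_\alpha e^{-itH}f(H)\phi\|\ge\|M_te^{-itH}f(H)\phi\|-O(t^{-1}),$$
which proves \eqref{low}.

It follows that $\|F(|y|\le vt)\pi_\alpha U(t)\|\ge ct^{-1-\rho}$ for every $s'$ and large $t$. For the lower bound $t^{-s'}$, note that \eqref{low} implies $\pi_\alpha f(H)\ne0$. Take $\phi_0\in\mathcal S(X)$ with $\pi_\alpha f(H)\phi_0\ne0$. Take a real $\tilde f\in C_0^\infty(\mathbb R)$ which equals $1$ on $\supp f$ and is supported in $(\lambda,\infty)\setminus(\mathcal T\cup\sigma_{\rm pp}(H))$. Set
$$\phi_t=\jp{x}^{s'}e^{itH}\tilde f(H)\phi_0 .$$
By Lemma \ref{sk} and complex conjugation, $\|\phi_t\|\le Ct^{s'}$. On the other hand,
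$$F(|y|\le vt)\pi_\alpha U(t)\phi_t=F(|y|\le vt)\pi_\alpha f(H)\phi_0\to\pi_\alpha f(H)\phi_0\ne0 .$$
Hence the operator norm is at least $ct^{-s'}$ for large $t$. The upper bound is Theorem \ref{min}.
\end{proof}

\section{Concluding remarks}\label{s6}
We comment on the meaning of the indices and on the questions left open.

(i) The coupling between different eigenvalues of $H^a$ has size $t^{-1-\rho}$, because the term $w(y)$ of order $t^{-\rho}$ commutes with $\pi_\alpha$. For a discrete eigenvalue, Lemma \ref{on} shows that the effect of this coupling does not accumulate in time. The term in Theorem \ref{lead} is the instantaneous polarization of clusters which travel in another channel.

(ii) For an embedded eigenvalue there are continuum states with the same internal energy, and their effect can accumulate. Lemma \ref{kato} limits the loss to $t^{1/2}$. We do not prove that the indices $1/2+\rho$ and $\rho$ for the types (E) and (T) are optimal. Theorem \ref{opt} also concerns only the minimal velocity estimate, and not the other two cutoffs in \eqref{Q}.

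(iii) The condition $\#a=2$ is used to make $I_a$ a symbol in a conic neighborhood of $X_a\setminus\{0\}$. With more clusters, $X_a$ contains further collision planes, and our argument gives no decay rate.

\appendix
\section{Lemmas concerned with weights and conjugate operators}

\begin{lem}\label{A1}
Let $T$ be bounded and suppose that $\|\ad_y^\gamma T\|\le C_\gamma\ell^{|\gamma|}$ for all $\gamma$. Then for all $n$ and $R>0$,
$$\|F(|y|\ge2R)\,T\,F(|y|\le R)\|\le C_n(\ell/R)^n,$$
and the same holds for $T^*$. If all the commutators $\ad_x^\gamma T$ are bounded, then $T=\cO(1)$.
\end{lem}
\begin{proof}
Let $b(y)=\theta(|y|/R)$. The operator to be estimated is unchanged if $T$ is replaced by $\ad_b^n(T)$. Write $b$ as a Fourier integral and use
$$[T,e^{i\xi\cdot y}]=i\int_0^1e^{i\tau\xi\cdot y}[T,\xi\cdot y]e^{i(1-\tau)\xi\cdot y}d\tau .$$
This gives $\|\ad_b^n(T)\|\le C_n(\ell/R)^n$.

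If all $\ad_x^\gamma T$ are bounded, the same argument shows that the norm of $T$ between two unit cubes of $X$ decays faster than any power of their distance. Every weight satisfies $m(x)\le C\jp{x-x'}^Mm(x')$ for some $M$. Schur's test then gives $T=\cO(1)$.
\end{proof}

\begin{lem}\label{A2}
Let $L$ be one of $H,\tilde H,H_0,H_a$. For $|\gamma|\le2$ we have $\partial^\gamma(L-\mu)^{-1}=\cO(1)$. For $\mu$ in a bounded set, the corresponding norms are bounded by powers of $\operatorname{dist}(\mu,\sigma(L))^{-1}$. The same holds for $H^a$ and $h$, with derivatives in their own variables. In particular $g(L)=\cO(1)$ for $g\in C_0^\infty(\mathbb R)$, and \eqref{diff} holds.
\end{lem}
\begin{proof}
The domain of $L$ is $H^2(X)$ and $[L,x_j]=-2\partial_j$. So all the commutators of $\partial^\gamma(L-\mu)^{-1}$ with $x$ are bounded, with norms as stated, and Lemma \ref{A1} applies.

Let $\tilde g$ be a compactly supported almost analytic extension of $g$. The Helffer--Sj\"ostrand formula reads $g(L)=c\int\bar\partial\tilde g(\mu)(L-\mu)^{-1}d^2\mu$ with a numerical constant $c$ (see \cite{DG}). If $L,L'$ are selfadjoint and $T$ is bounded and maps $\mathcal D(L)$ into $\mathcal D(L')$, it gives
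\begin{equation}\label{HS}
Tg(L)-g(L')T=c\int\bar\partial\tilde g(\mu)\,(L'-\mu)^{-1}(L'T-TL)(L-\mu)^{-1}d^2\mu .
\end{equation}
The function $I_a-W$ is $\Delta$-bounded and is supported where $\jp{x}\le C\jp{z}$. Hence $(I_a-W)(L-\mu)^{-1}=\cO(\jp{z}^n\jp{x}^{-n})$ for all $n\ge0$. This, \eqref{taylor} and \eqref{HS} with $T=1$ imply \eqref{diff}.
\end{proof}

\begin{lem}\label{A3}
Let $L=H$ on $L^2(X)$ or $L=H^a$ on $L^2(X^a)$, and let $x$ denote the variable in either case. Suppose that $e$ is not a threshold of $L$. Then there is a selfadjoint operator $A=\frac1{2i}(\omega\cdot\nabla+\nabla\cdot\omega)$, where $\omega$ is a smooth vector field, with the following properties.
\begin{itemize}
\item[(1)] All the functions $\partial^\gamma(x\cdot\nabla)^k(\omega(x)-x)$ are bounded, and $e^{i\tau A}$ preserves $\mathcal D(L)$.
\item[(2)] For $k\ge1$, $\ad_A^k(L)$ is a second order differential operator with bounded coefficients.
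\item[(3)] There are $c>0$ and a compact operator $K$ such that
$$g(L)\,i[L,A]\,g(L)\ge g(L)(c-K)g(L)$$
for all real $g\in C_0^\infty(\mathbb R)$ supported near $e$.
\item[(4)] For $g\in C_0^\infty(\mathbb R)$, $k\in\mathbb N$ and $n\ge0$, the operators $\ad_A^k(g(L))$ and $\jp{A}^ng(L)\jp{x}^{-n}$ are bounded.
\end{itemize}
\end{lem}
\begin{proof}
We take for $\omega$ Graf's vector field, rescaled by a large factor. The bounds in (1) and the Mourre estimate (3) are known; see \cite[Theorem B2]{Sk}, and \cite{AIIS} for generalized $N$-body operators such as $H^a$. The invariance of $\mathcal D(L)$ follows because all derivatives of $\omega$ are bounded. After rescaling, the component of $\omega$ in the variable $x_i-x_j$ vanishes wherever $V_{ij}$ is singular. So (2) follows from (1) and Assumption \ref{pot}.

By (2) and Lemma \ref{A2}, $\partial^\gamma\ad_A^k(g(L))=\cO(1)$ for $|\gamma|\le1$. Hence $A\ad_A^k(g(L))=\cO(\jp{x})$. Let $g_1\in C_0^\infty(\mathbb R)$ satisfy $g_1g=g$. For an integer $n\ge1$, the operator $A^ng(L)$ is a linear combination of the operators
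$$A\ad_A^k(g_1(L))\,A^{n-1-k}g(L),\qquad0\le k\le n-1 .$$
By induction $A^ng(L)=\cO(\jp{x}^n)$. Interpolation gives (4) for all real $n\ge0$.
\end{proof}

\end{document}
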